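# Reducible specializations of Thue polynomials: rational points and points of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H(t,X)$ be a binary form over a finitely generated field of characteristic zero, not a proper power. We determine exactly when $H(t_0,X)-1$ is reducible for infinitely many $t_0$, integral or not, in some finite extension of the ground field. We also prove finiteness when $t_0$ runs over all algebraic elements of degree below a sharp bound, which is linear in the number of distinct linear factors of $H$. For integral $t_0$ we classify the exceptions over all finitely generated rings and give an effective result. König's theorem over $\mathbb Z$ is a special case. The classification of finite simple groups is not used.

## 1. Introduction

Throughout, $K$ is a finitely generated field of characteristic $0$, for example a number field. We let $H\in K[t,X]$ be a form of degree $n$ such that $h(X)=H(1,X)$ has degree $d\ge2$. "Proper power" means proper power over $\bar K$ unless stated otherwise. We ask when $H(t_0,X)-1$ is reducible for only finitely many $t_0$.

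### Known results

* Müller [M], extending Langmann [La, Satz 3.5], proved finiteness for $t_0$ in a finitely generated subring of $K$ when $h$ is separable and $n\ge3$.
* König [K1] proved finiteness for $K=\mathbb Q$ and $t_0\in\mathbb Z$ when $t\nmid H$, $H$ is not a proper power, and $n\ne2,4$. His proof uses the classification of finite simple groups. Müller [M] had conjectured this, proved it for odd $n$, and shown that it fails over number fields for $H=X^2(X-t)$.
* For arbitrary $t_0\in K$, a general theorem in [M] gives finiteness if the Galois group of $H-1$ over $K(t)$ is doubly transitive and the curve $H=1$ has genus at least $2$. This excludes every decomposable $h$.

There has been much recent work on reducible fibres $f(X)-a$ of polynomials. Behajaina, König and Neftin [BKN] and König [K2] settle the case $a\in\mathbb Z$. König and Neftin [KN] treat rational $a$ under hypotheses on the composition factors of $f$. Our problem has $a=t_0^{-n}$ and arbitrary composition factors, so these results do not cover it. Kadets and Neftin [KaN] study fibres over points of bounded degree, mainly for indecomposable covers.

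### New results

Below, $P$ is a form, $Q$ is a quadratic form, and $L,L_j$ are linear forms, all over $\bar K$. The $L_j$ are pairwise non-proportional, $\alpha\in\bar K^*$, and $a,b$ are positive integers.

**Theorem 1 (rational specializations).** *Suppose that $H$ is not a proper power. There is a finite extension $K'/K$ such that $H(t_0,X)-1$ is reducible over $K'$ for infinitely many $t_0\in K'$ if and only if $H$ has one of the following shapes:*

* (a) $t^aP^b$ *with* $b\ge2$;
* (b) $L_1^aL_2^b$;
* (c) $L_1L_2L_3$, $\ L_1L_2L_3^2$, $\ L_1L_2^2L_3^3$;
* (d) $Q(Q+\alpha t^2)$, $\ Q^2(Q+\alpha t^2)$, $\ Q^2(Q^2+\alpha t^4)$;
* (e) $t^2L^2(L^2+\alpha t^2)$, $\ L^3(L^3+\alpha t^3)$.

In particular, suppose that $t\nmid H$, that $H$ has at least three distinct linear factors, and that $n\notin\{3,4,6,8\}$. Then König's conclusion holds with $\mathbb Z$ replaced by the whole field $K$.

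**Theorem 2 (bounded degree).** *Let $h\in K[X]$ have degree $d\ge2$ and $r$ distinct roots, and suppose that $h$ is not a proper power. Put $\kappa=6$ if $h=c\,p^2(p^2-1)$ with $c\in\bar K$ and $p\in\bar K[X]$, and put $\kappa=4$ otherwise. Let $n\geq 1$. Then $h(X)-s_0^n$ is irreducible over $K(s_0)$ for all but finitely many $s_0\in\bar K$ with*
$$[K(s_0):K]<\frac{nr}{\kappa d}.$$
*Consequently, if $h=H(1,X)$ and $H$ has $\ell$ distinct linear factors, then $H(t_0,X)-1$ is irreducible over $K(t_0)$ for all but finitely many $t_0\in\bar K$ of degree less than $\ell/\kappa$ over $K$. This bound is sharp over $\mathbb Q$, for both values of $\kappa$ and every integer value of $\ell/\kappa$.*

**Theorem 3 (integral specializations).** *Suppose that $H-1$ is irreducible in $K[t,X]$ and that $H$ is not of shape (a). Let $R\subset K$ be a finitely generated ring. If $H(t_0,X)-1$ is reducible over $K$ for infinitely many $t_0\in R$, then*
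$$H=L_1^aL_2^b\ \text{ with }\gcd(a,b)=1,\qquad\text{or}\qquad H=L^2(L^2+\alpha t^2).$$
*Conversely, each such $H$ has infinitely many reducible specializations in some finitely generated subring of a finite extension of $K$. If $K=\mathbb Q$ and $R=\mathbb Z$, the first case can occur only with $a=b=1$.*

Theorem 3 contains König's theorem. It also covers forms such as $2(X^3-2t^3)^2$, which are proper powers over $\bar{\mathbb Q}$ but not over $\mathbb Q$. These are allowed in Müller's conjecture, as stated in the arXiv version of [M], and are excluded in [K1].

**Theorem 4 (effectivity).** *Let $K$ be a number field and $\mathcal O_S$ a ring of $S$-integers in $K$. Suppose that $n\ge3$ and that $H$ is not of the shape $L^2(L^2+\alpha t^2)$. Suppose also that $h$ is neither a proper power nor of the form $c\,p^a(p-1)^b$ over $\bar K$ with $a+b\ge3$. Then the set of $t_0\in\mathcal O_S$ for which $H(t_0,X)-1$ is reducible over $K$ is finite and effectively computable. This applies whenever $h$ is separable and $n\geq3$.*

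The method is to construct holomorphic differentials on every curve over which $H-1$ factors. We sum explicit differentials over the roots of one factor. A theorem of Pakovich and Muzychuk shows that these sums do not vanish.

## 2. Curves over which the polynomial factors

Put $s=1/t$. Since $H(t,X)-1=t^n\big(h(X/t)-s^n\big)$, we study $h(X)-s^n$. Curves are smooth, projective and geometrically irreducible. The first lemma is standard; compare [M, Proposition 2.1].

**Lemma 5.** *Let $F_1,\dots,F_l\in K[s,X]$ be separable in $X$, with constant leading coefficients. There are a finite extension $K'/K$ and finitely many curves $Y/K'$ with $K'(s)\subset K'(Y)$ such that:*

1. *every $F_j$ is reducible over every $K'(Y)$;*
2. *for all but finitely many $s_0\in\bar K$ such that all $F_j(s_0,X)$ are reducible over $K(s_0)$, some $Y$ has a $K'(s_0)$-rational point above $s_0$.*

*Proof.* Choose $K'$ so that the splitting field of $\prod F_j$ over $K'(s)$ is regular over $K'$. Take the fixed fields of those subgroups of its Galois group that are intransitive on the roots of each $F_j$. If all $F_j(s_0,X)$ are separable and reducible, a decomposition group at $s_0$ is such a subgroup. Its fixed field has a place above $s_0$ with residue field $K'(s_0)$. ∎

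Over a number field, all these data are effectively computable.

### Notation

Embed $\bar K$ in $\mathbb C$ and write $\iota=\sqrt{-1}$. By the Nullstellensatz, a polynomial over $K$ has one of the shapes in §1 over $\bar K$ if and only if it has that shape over $\mathbb C$.

In the geometric statements below, $n\ge1$ is fixed and
$$h=c\prod_{j=1}^r(x-\xi_j)^{n_j}\in\mathbb C[x]$$
has degree $d\ge2$ and is **not a proper power**. Thus $\gcd(n_1,\dots,n_r)=1$ and $r\ge2$. By Kummer theory, $h(X)-s^n$ is irreducible. Let $C$ be the curve it defines.

Write $h\sim\tilde h$ if $h$ is a constant multiple of $\tilde h\circ p$ with $\deg p=1$. A *left factor* of $h$ is a polynomial $h_1$ of degree at least $2$ with $h=h_1\circ p$. A left factor is not a proper power either, so it has $r_1\ge2$ distinct roots. Counting zeros of $p'$ gives
$$(r_1-1)\deg p+1\le r\le r_1\deg p. \tag{1}$$
Equality holds on the left exactly when all critical values of $p$ are roots of $h_1$. In particular,
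$$r=3,\ \deg p=2\quad\Longrightarrow\quad h\sim x^{2a}(x^2-1)^b\ \text{ with }\gcd(2a,b)=1. \tag{2}$$

Let $Y$ be a complex curve with $\mathbb C(s)\subset\mathbb C(Y)$. We say that $Y$ *reduces* $h$ if $h(X)-s^n$ is reducible over $\mathbb C(Y)$. We call $h$ *minimal for* $Y$ if, in addition, $Y$ reduces no left factor of smaller degree. If $Y$ reduces $h$, then some left factor of $h$ is minimal for $Y$.

Put $u=s^n$, and embed $\mathbb C(Y)$ in the field of Puiseux series in $1/u$. The roots of $h(X)-u$ are
$$x_i=\zeta^iw+\text{lower powers of }w\qquad(i\in\mathbb Z/d),$$
where $w=(u/c)^{1/d}$ and $\zeta=\exp(2\pi\iota/d)$. Let $\Omega=\mathbb C(x_0,\dots,x_{d-1})$ and $G=\operatorname{Gal}(\Omega/\mathbb C(u))$. The automorphism $u^{1/j}\mapsto\exp(2\pi\iota/j)u^{1/j}$ of the Puiseux field induces the cycle $\tau:i\mapsto i+1$ in $G$.

Since $\tau\in G$, each block system of $G$ consists of the cosets of a subgroup of $\mathbb Z/d$. By Lüroth's theorem, block systems correspond to decompositions $h=h_1\circ p$, and the blocks are the fibres of $i\mapsto p(x_i)$. Let **$e$ be the smallest block size greater than $1$**. Thus $e=d$ if $h$ is indecomposable. Put
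$$U=\Big\{v\in\mathbb Q^{\mathbb Z/d}:\ \sum_{i\in B}v_i=0\text{ for every block $B$ of size }e\Big\}.$$

We use the following part of [PM, Theorem 3.1]. Its proof does not use the classification of finite simple groups.

> **Theorem (Pakovich–Muzychuk).** Let $G\le S_d$ contain a $d$-cycle. The vectors in $\mathbb Q^d$ whose sum over every block of size greater than $1$, including the whole set, is zero form an irreducible $\mathbb QG$-module.

Whenever $h$ is minimal for $Y$, fix a proper nonempty subset $I\subset\mathbb Z/d$ such that $\prod_{i\in I}(X-x_i)\in\mathbb C(Y)[X]$. Let $\mathbf 1_I$ be its indicator vector, and put $f=\mathbf 1_I-\frac{|I|}{d}\mathbf 1$.

**Lemma 6.** *Let $h$ be minimal for $Y$. Then $I$ meets all blocks of size $e$ in the same number of points. The $\mathbb QG$-module $U$ is irreducible and is generated by $f$.*

*Proof.* Let $e'>1$ be any block size. By minimality, the Galois group of $h(X)-u$ over $\mathbb C(Y)$ is transitive on the blocks of size $e'$. It preserves $I$, so each such block contains $e'|I|/d$ points of $I$. In particular $0\ne f\in U$.

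The denominator of $|I|/d$ in lowest terms is greater than $1$ and divides both $e$ and $e'$. An intersection of blocks is a block, so $\gcd(e,e')$ is a block size greater than $1$. Hence $e\mid e'$. Every block of size greater than $1$ is therefore a union of blocks of size $e$, and $U$ is the module in the Pakovich–Muzychuk theorem. ∎

The uniqueness of the minimal block system has a counterpart for minimally reducible pairs in [BKN, Proposition 2.17].

## 3. Differentials

In this section $h$ is minimal for $Y$. For a rational differential $\eta$ on $C$, put
$$T(\eta)=\sum_{i\in I}\eta(x_i,s).$$
This is symmetric in the $x_i$ with $i\in I$, so it is a rational differential on $Y$. Clearly $T(s^\nu\eta)=s^\nu T(\eta)$.

If $\eta$ is holomorphic, then so is $T(\eta)$. Indeed, each summand is holomorphic on the curve with function field $\Omega\,\mathbb C(Y)$, and a differential with holomorphic pullback is holomorphic.

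Say that $\eta=\phi(x)\,\mathrm dx$, with $\phi\in\mathbb C(x)^*$, has *weight* $k$ if the leading term of $\phi$ at infinity is $\gamma x^{-k-1}$ with $\gamma\ne0$.

**Lemma 7.** *If $\eta$ has weight $k$ and $e\nmid k$, then $T(\eta)\ne0$.*

*Proof.* We compare Puiseux expansions, as in [PM]. The vectors $v\in\mathbb C^{\mathbb Z/d}$ with $\sum v_i\eta(x_i)=0$ form a $G$-module. Suppose that it contains $\mathbf 1_I$. By averaging it contains $\mathbf 1$, hence $f$, and hence $U\otimes\mathbb C$ by Lemma 6. As $e\nmid k$, the vector $(\zeta^{ik})_i$ lies in $U\otimes\mathbb C$. But
$$\sum_i\zeta^{ik}\eta(x_i)=\big(d\,\gamma\, w^{-k-1}+\text{lower powers of }w\big)\,\mathrm dw\ne0,$$
a contradiction. ∎

**Lemma 8.** *For real $\lambda\ge0$, put $k_\lambda=r-1+\sum_j\lfloor\lambda n_j\rfloor$. Let $k\le k_\lambda$ be an integer with $e\nmid k$. There is a differential $\omega\ne0$ on $Y$ such that $s^\nu\omega$ is holomorphic for every integer $\nu$ with*
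$$n\lambda<\nu<nk/d.$$

*Proof.* The differential
$$\eta=x^{k_\lambda-k}\prod_j(x-\xi_j)^{-1-\lfloor\lambda n_j\rfloor}\,\mathrm dx$$
has weight $k$, so $\omega=T(\eta)\ne0$. It suffices to show that $s^\nu\eta$ is holomorphic on $C$. Only the points above $x=\xi_j$ and $x=\infty$ need checking.

Above $\xi_j$, write $s^\nu\eta=\psi\,\mathrm dx/(x-\xi_j)$. Then
$$\operatorname{ord}\psi\ge\big(\nu n_j/n-\lfloor\lambda n_j\rfloor\big)\operatorname{ord}(x-\xi_j)>0.$$
Above $\infty$, write $s^\nu\eta=\psi\,\mathrm dx/x$. Then
$$\operatorname{ord}\psi=(k-\nu d/n)\operatorname{ord}(1/x)>0.$$
Logarithmic differentials have at most simple poles, so $s^\nu\eta$ is holomorphic. ∎

**Proposition 9.** *There are a differential $\omega\ne0$ on $Y$ and an open interval $\Lambda$ such that $s^\nu\omega$ is holomorphic for all integers $\nu\in\Lambda$. One can take $\Lambda$ of length at least $nr/(2d)$, unless $h\sim x^2(x^2-1)$. In that case one can take length $n/4=nr/(3d)$.*

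*Proof.* The interval in Lemma 8 has length $\frac nd(k-d\lambda)$, so we want $k-d\lambda\ge r/2$.

Suppose first that $(r,e)\ne(3,2)$. Take $\lambda=0$. Take $k=r-1$ if $e\nmid r-1$, and $k=r-2$ otherwise. The second alternative occurs only for $r\ge4$. Hence $e\nmid k$ and $k\ge r/2$.

Now let $(r,e)=(3,2)$. By (2), $h\sim x^{2a}(x^2-1)^b$ with $b$ odd and coprime to $a$.

* If $b\ge3$, choose $0\le l<b$ with $al\equiv(b+1)/2\pmod b$, and put $\lambda=l/b$. Then $2a\lambda$ is an odd integer plus $1/b$. So $k=k_\lambda=2+\lfloor2a\lambda\rfloor+2l$ is odd, and $k-d\lambda=2-1/b\ge3/2$.
* If $b=1$ and $a\ge2$, take $\lambda=1/(2a)$ and $k=k_\lambda=3$. Then $k-d\lambda=2-1/a\ge3/2$.
* If $a=b=1$, take $\lambda=0$ and $k=1$. ∎

**Lemma 10.** *Modulo constants, the group of functions on $Y$ with all zeros and poles above $s=0$ has rank at least*
$$\#\{k:\ 1\le k\le r-1,\ e\nmid k\}.$$
*This number is at least $1$. It is at least $2$ unless $r=2$ or $(r,e)=(3,2)$.*

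*Proof.* For $1\le j<r$, put $\psi_j=(x-\xi_j)/(x-\xi_r)$ and $\varepsilon_j=\prod_{i\in I}\psi_j(x_i)\in\mathbb C(Y)$. All zeros and poles of $\varepsilon_j$ lie above $s=0$, and $\mathrm d\varepsilon_j/\varepsilon_j=T(\mathrm d\psi_j/\psi_j)$.

The $\mathrm d\psi_j/\psi_j$ span the same space as the differentials $x^{r-1-k}\,\mathrm dx/\prod_j(x-\xi_j)$, of weights $k=1,\dots,r-1$. By Lemma 7, $T$ is injective on the span of those with $e\nmid k$. The rank of the group generated by the $\varepsilon_j$ modulo constants is at least the dimension of the span of their logarithmic differentials. This proves the bound, and the last two assertions are immediate. ∎

## 4. Proof of Theorem 2

We use Faltings' theorem [Fa] in the following form. Let $W$ be a closed subvariety of a complex abelian variety, and let $\Gamma$ be a finitely generated subgroup. Then $W\cap\Gamma$ lies in a finite union of translates of abelian subvarieties, each translate contained in $W$. The next proof adapts an argument of Abramovich–Harris [AH] and Frey [Fr].

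**Lemma 11.** *Let $Y/K$ be a curve, let $s\in K(Y)$ be nonconstant, and let $\delta\geq1$ be an integer. Suppose that $\omega,s\omega,\dots,s^{2\delta-1}\omega$ are nonzero holomorphic differentials on $Y_{\mathbb C}$. Then only finitely many $y\in Y(\bar K)$ have degree at most $\delta$ and satisfy $K(y)=K(s(y))$.*

*Proof.* Otherwise there are infinitely many such points of the same degree $\delta'\le\delta$. Let $E_1,E_2,\dots$ be their Galois orbits, viewed as divisors. The function $s$ is injective on each $E_i$. Passing to a subsequence, we may assume that the sets $s(E_i)$ are disjoint, and that the $E_i$ avoid the zeros of $\omega$ and the poles of $s$.

Let $i\ne j$. By Lagrange interpolation, the points of $E_i+E_j$ impose independent conditions on the differentials $q(s)\omega$ with $\deg q<2\delta$. Riemann–Roch gives $h^0(E_i+E_j)=1$. In particular $h^0(E_i)=1$, so the classes $[E_i-E_1]$ in the Jacobian $J$ are distinct.

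These classes lie in $J(K)$, which is finitely generated by the Mordell–Weil–Lang–Néron theorem. They also lie in
$$W=\{[E-E_1]:E\ge0,\ \deg E=\delta'\}.$$
By Faltings' theorem, two of them, say those of $E_i$ and $E_j$, lie in a translate of a positive-dimensional abelian subvariety $A$, with the translate contained in $W$.

For every $z\in A$, the classes $[E_i]+z$ and $[E_j]-z$ therefore have effective representatives. Their sum must be $E_i+E_j$, because $h^0(E_i+E_j)=1$. This leaves only finitely many possibilities for $z$, a contradiction. ∎

*Proof of Theorem 2.* Let $\delta<nr/(\kappa d)$ be a positive integer, and let $Y/K'$ be one of the curves of Lemma 5 for $h(X)-s^n$. Choose a left factor $h_1$ that is minimal for $Y$, of degree $d_1$ and with $r_1$ distinct roots. By (1), $r_1/d_1\ge r/d$. If $h_1\sim x^2(x^2-1)$, then $\kappa=6$.

Proposition 9, applied to $h_1$, thus gives an interval of length at least $2nr/(\kappa d)>2\delta$. It contains $2\delta$ consecutive integers. Lemma 11 over $K'$, together with Lemma 5, proves the first assertion.

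For the second, note that $\ell=r$ if $n=d$. If $n>d$, then $\ell=r+1$, and $\kappa\delta<\ell$ implies $\kappa\delta\le r<nr/d$.

For sharpness, consider the curve $z^2=3v^4+1$. It has a rational point and maps to $y^2=x^3+3x$ by $(x,y)=(3v^2,3vz)$. The point $(1/4,7/8)$ on the latter curve has infinite order by Nagell–Lutz. So the quartic has infinitely many rational points $(v,z)$. For each of them choose $t_0$ with $t_0^\delta=v$; its degree is at most $\delta$.

* For $H=X^{4\delta}-3t^{4\delta}$ we have $\kappa=4$, $\ell=4\delta$, and $H(t_0,X)-1=X^{4\delta}-z^2$.
* For $H=4P^2(3t^{4\delta}-P^2)$ with $P=X^{2\delta}+t^{2\delta}$ we have $\kappa=6$, $\ell=6\delta$, and $1-H=(2P^2+1)^2-4z^2P^2$ at $t=t_0$.

In both cases the specialization is reducible. ∎

## 5. Proof of Theorem 1

Let $N=\operatorname{Gal}(\Omega(s)/\mathbb C(s))$, viewed as a normal subgroup of $G$. It is transitive, and $[G:N]$ divides $n$. Let $\sigma\in G$ be an inertia generator above $u=0$. Its cycle lengths are the $n_j$. Since $\mathbb C(s)/\mathbb C(u)$ is totally ramified at $0$ and $\infty$, we have
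$$G=\langle\sigma\rangle N=\langle\tau\rangle N.$$

When $h$ is minimal for $Y$, let $Y_I$ be the curve whose function field is generated over $\mathbb C(s)$ by the coefficients of $\prod_{i\in I}(X-x_i)$. It is covered by $Y$, and $h$ is minimal for it. The monodromy of $s:Y_I\to\mathbb P^1$ is the action of $N$ on the orbit $NI$.

**Proposition 12.** *Let $n\ge d$, and let $h$ be minimal for a curve $Y$ of genus at most $1$. Then $n\le2d$, and one of the following holds:*

1. *$g(C)\le1$;*
2. *$h\sim x^2(x^2-1)$ and $n\in\{4,6,8\}$;*
3. *$n=6$, and $h\sim x^4(x^2-1)$, $\ h\sim(x^2-1)^2(x^2-4)$, or $h\sim x^3(x^3-1)$.*

*Proof.* Lemma 8 with $\lambda=0$ gives
$$nk\le2d\qquad\text{whenever }1\le k\le r-1\text{ and }e\nmid k. \tag{3}$$
Taking $k=1$ gives $n\le2d$.

**Step 1: the case $e=d$.** We claim that $U$ is irreducible under $N$. If $d$ is prime, this holds because $N$ contains a $d$-cycle.

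If $d$ is composite, we use Schur's theorem [W, Theorem 25.3]: a primitive group of composite degree containing a full cycle is doubly transitive. Thus $G/N$ permutes the $N$-orbits on ordered pairs of distinct points transitively. Their number divides $d$, because $G/N$ is generated by the image of $\tau$. These orbits have a common size divisible by $d$, so their number also divides $d-1$. Hence $N$ is doubly transitive, and the claim follows.

It follows that $\mathbf 1_I$ generates the whole permutation module under $N$. For a differential $\eta$ on $C$, the linear relations among the $\eta(x_i,s)$ form an $N$-module. So $T(\eta)=0$ implies $\eta=0$. Therefore $g(C)\le g(Y)\le1$. In the doubly transitive case, this genus comparison goes back to [M].

**Step 2: the shape of $h$ when $e<d$.** Write $h=h_1\circ p$ with $\deg p=e$, and put $m=d/e\ge2$. By (1), $r\ge e+1$. By (3), every integer in $[3,r-1]$ is divisible by $e$. Hence $(r,e)$ is $(3,2)$ or $(4,3)$.

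In both cases (1) shows that $h_1$ has exactly two roots, and that they include all critical values of $p$. Apart from its roots, $h_1$ has a single critical point, which is simple. So $h$ has exactly one nonzero critical value $\beta$. An inertia generator $\rho\in G$ above $\beta$ is an involution. It interchanges two blocks of size $e$ and fixes all other points.

Replacing $I$ by its complement if necessary, we may assume by Lemma 6 that $I$ is a *transversal*: it contains exactly one point of each of the $m$ blocks.

**Step 3: a proportion $1-1/e$ of the $G$-conjugates of $\rho$ move $I$.** Let $Z\in\mathbb QG$ be the average of these conjugates. On a complex irreducible representation with character $\chi$, it acts by $\chi(\rho)/\chi(1)$. This number is rational because $\rho^2=1$. So $Z$ has a rational eigenvalue on $U$, and by irreducibility it acts on $U$ as a scalar. That scalar is
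$$\frac{\operatorname{tr}(\rho\mid U)}{\dim U}=\frac{(m-2)(e-1)}{m(e-1)}=1-\frac2m.$$
In the standard inner product, $\|f\|^2=m(1-1/e)$. The average of $\|\rho'f-f\|^2$ over the conjugates $\rho'$ is therefore
$$2\|f\|^2-2\langle Zf,f\rangle=4(1-1/e).$$
On the other hand, $\|\rho'f-f\|^2$ is the size of the symmetric difference of $\rho'I$ and $I$. The two points of $I$ in the interchanged blocks are either swapped or both sent outside $I$. So this size is $0$ or $4$, and the assertion follows.

**Step 4: Riemann–Hurwitz.** Let $D=|NI|$ be the degree of $Y_I$ over the $s$-line. Inertia generators above $s=0$ and $s=\infty$ are $\sigma^n$ and $\tau^n$. Let $R_0,R_\infty\ge0$ be their contributions to the degree of the ramification divisor.

The Puiseux automorphism inducing $\tau$ multiplies $s$ by a primitive $n$th root of unity. So the elements $\tau^j\rho\tau^{-j}$, for $0\le j<n$, are inertia generators above the $n$ points with $s^n=\beta$. Each contributes half the number of members of $NI$ that it moves.

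As $g$ runs over $N$ and $0\le j<n$, the product $g^{-1}\tau^j$ takes every value in $G$ equally often. By Step 3, these $n$ points together contribute $\frac{nD}{2}(1-\frac1e)$. Hence
$$0\ge2g(Y_I)-2=D\Big(\frac n2\Big(1-\frac1e\Big)-2\Big)+R_0+R_\infty. \tag{4}$$

**Step 5: the case $e=3$.** By (4), $n\le6$. So $n=d=6$ and $h_1$ is quadratic. Up to linear changes on both sides, $p$ is $x^3$ or $x^3-3x$. Its critical values are roots of $h_1$. Thus $h\sim x^3(x^3-1)$ or $h\sim(x^3-3x)^2-4=(x^2-1)^2(x^2-4)$.

**Step 6: the case $e=2$.** By (2) and (4), $h\sim x^{2a}(x^2-1)^b$ with $b$ odd and $4\le2(a+b)\le n\le8$.

The element $\tau^m$ interchanges the two points of every block. The element $\sigma^a$ does the same for the blocks inside the $2a$-cycle of $\sigma$. So no odd power of $\sigma$ or $\tau$ fixes a transversal. If $n$ were odd, we would have $R_0,R_\infty\ge D/2$, and (4) would give $n\le4$. This is impossible, so $n\in\{4,6,8\}$.

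If $n=4$, then $a=b=1$. If $n=6$, then $(a,b)$ is $(1,1)$ or $(2,1)$.

If $n=8$, then (4) gives $R_0=R_\infty=0$. Thus $\sigma^8$ fixes every member of $NI$, and hence every member of $GI=\bigcup_j\sigma^jNI$. By Lemma 6, it acts trivially on $U$. Since $U$ contains the difference of the two basis vectors of each block, $\sigma^8=1$. Likewise $\tau^8=1$. So $2a$, $b$ and $2(a+b)$ all divide $8$. As $b$ is odd, this forces $a=b=1$. ∎

We also need the genus of the curve $H=1$, for $H$ not a proper power. Let $m_1,\dots,m_\ell$ be the multiplicities of the linear factors of $H$. Riemann–Hurwitz for the cyclic cover $s^n=h(x)$ gives
$$2g-2=(\ell-2)n-\sum_j\gcd(n,m_j)\ge(\ell-3)n,$$
with equality exactly when every $m_j$ divides $n$. The ways of writing $1$ as a sum of three unit fractions have denominators $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. Therefore
$$g\le1\iff H\text{ has shape (b) or (c)}. \tag{5}$$

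*Proof of Theorem 1: necessity.* If $h$ is a proper power, then $H$ has shape (a). Assume that it is not. By Lemma 5 and Faltings' theorem, a curve $Y$ of genus at most $1$ reduces $h$. Write $h=h_1\circ p$ with $h_1$ minimal for $Y$ and of degree $d_1$. Proposition 12 applies to $h_1$ and gives $d_1\le d\le n\le2d_1$. So $\deg p\le2$.

Suppose that $\deg p=1$. Constant factors can be absorbed into the forms, and the three cases give the following.

* Case 1 gives (b) or (c), by (5).
* Case 2 gives $H=t^{n-4}L^2(L^2+\alpha t^2)$. For $n=4$ this has shape (d) with $Q=L^2$. For $n=6$ it has shape (e). For $n=8$ it has shape (d) with $Q=tL$.
* Case 3 gives $Q^2(Q+\alpha t^2)$ or $L^3(L^3+\alpha t^3)$.

Suppose that $\deg p=2$, so that $n=d=2d_1$. Case 3 cannot occur.

* In case 1, the form $t^nh_1(X/t)$ has the factor $t$ with multiplicity $n/2$, and at least two other linear factors. By (5), the multiplicities of $h_1$ are $(1,1)$ or $(1,2)$. So $H$ is $Q(Q+\alpha t^2)$ or $Q^2(Q+\alpha t^2)$.
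* In case 2, $n=8$ and $H=Q^2(Q^2+\alpha t^4)$.

*Sufficiency.* For (a), take $t_0=z^b$. Then $H(t_0,X)-1=(z^aP(t_0,X))^b-1$ is reducible for all $z\ne0$.

A curve of genus at most $1$ has infinitely many points over a suitable finite extension of $K$. For (b) and (c), apply this to the curve $H=1$, using (5). Its points give linear factors.

For (d) and (e), the following table gives a factor of $H-1$ at the points $(t,z)$ of a curve of genus $1$.

| $H$ | curve | factor of $H-1$ |
|---|---|---|
| $Q(Q+\alpha t^2)$ | $z(z+\alpha t^2)=1$ | $Q-z$ |
| $Q^2(Q+\alpha t^2)$ | $z^2(z+\alpha t^2)=1$ | $Q-z$ |
| $Q^2(Q^2+\alpha t^4)$ | $z^2=2\iota-\alpha t^4$ | $Q^2+zQ+\iota$ |
| $t^2L^2(L^2+\alpha t^2)$ | $z^2=2\iota t-\alpha t^4$ | $tL^2+zL+\iota$ |
| $L^3(L^3+\alpha t^3)$ | $z^3+3z=\alpha t^3$ | $L^2+zL-1$ |

The first two curves can be rewritten as $(2z+\alpha t^2)^2=\alpha^2t^4+4$ and $\alpha(tz)^2=1-z^3$. The third and fourth factorizations are differences of squares. The fifth holds because $A_1+A_2+A_3$ divides $A_1^3+A_2^3+A_3^3-3A_1A_2A_3$. For $t\ne0$, each factor has degree in $X$ strictly between $0$ and $d$. ∎

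## 6. Integral specializations

**Lemma 13.** *Let $n\ge d$, and suppose that $h$ is not a proper power. If a curve $Y$ of genus $0$ reduces $h$, then $n=d$, $h$ is minimal for $Y$, and either $r=2$ or $h\sim x^2(x^2-1)$.*

*Proof.* Let $h_1$ be a left factor that is minimal for $Y$, of degree $d_1$ and with $r_1$ distinct roots. The interval in Proposition 9 contains no integer, so its length is at most $1$. Thus either $nr_1\le2d_1$, or $h_1\sim x^2(x^2-1)$ and $n\le4$. Since $r_1\ge2$ and $d_1\le d\le n$, the assertions follow. ∎

We use the Siegel–Lang theorem [Lg, Chapter 8]: if a nonconstant function on a curve over $K$ takes values in a finitely generated ring at infinitely many $K$-points, then the curve has genus $0$.

*Proof of Theorem 3.* Suppose that there are infinitely many reducible specializations in $R$. If $h$ is not a proper power, Lemma 5 and the Siegel–Lang theorem give a curve of genus $0$ that reduces $h$. Lemma 13 then gives the two stated shapes.

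**Proper powers do not occur.** Suppose that $h$ is a proper power. Since shape (a) is excluded, $t\nmid H$. So $H=cH_0^k$, where $k\ge2$ and $H_0\in K[t,X]$ is not a proper power. Put $h_0=H_0(1,X)$ and $n_0=\deg h_0=\deg H_0$.

As $H-1$ is irreducible, so is $cZ^k-1\in K[Z]$. Let $\theta_1\ne\theta_2$ be two of its roots. If $H(t_0,X)-1$ is reducible over $K$, then by multiplicativity of field degrees $H_0(t_0,X)-\theta_j$ is reducible over $K(\theta_j)$, for $j=1,2$. In particular $n_0\ge2$.

Apply Lemma 5 over $K(\theta_1,\theta_2)$ to the two polynomials $h_0(X)-\theta_js^{n_0}$. With the Siegel–Lang theorem, it gives a single curve $Y$ of genus $0$ that reduces both $h_0/\theta_1$ and $h_0/\theta_2$, with exponent $n_0$. By Lemma 13, both are minimal for $Y$, and $h_0$ has exactly one nonzero critical value $\beta$.

Let $Y_1,Y_2$ be the corresponding curves $Y_I$, of degrees $D_1,D_2$ over the $s$-line. The cover $Y_j$ is unramified at $s=\infty$, because $\tau^{n_0}=1$. It is therefore branched only over $0$ and the set $B_j=\{s:s^{n_0}=\beta/\theta_j\}$. By Lemma 10, it has at least two points above $0$. Its ramification above $B_j$ thus has degree at least
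$$(2D_j-2)-(D_j-2)=D_j.$$
Let $D$ be the degree of $Y$ over the $s$-line. Since $Y$ covers $Y_j$ with degree $D/D_j$, its ramification above $B_j$ has degree at least $D$. The sets $B_1$ and $B_2$ are disjoint, so the total is at least $2D$. This contradicts $g(Y)=0$.

**The converse.** For $H=L_1^aL_2^b$, put $L_1=z^b$ and $L_2=z^{-a}$. This gives points of $H=1$ at which $t$ is a nonconstant Laurent polynomial in $z$. For the second shape,
$$H-1=(L^2+\iota)^2-(2\iota-\alpha t^2)L^2,$$
and the conic $y^2=2\iota-\alpha t^2$ also has a parametrization by Laurent polynomials. In both cases, let the parameter run over the powers of $2$.

**The case $R=\mathbb Z$.** Let $H=L_1^aL_2^b$ with $a\ne b$ coprime. Then $H=c(X-\xi_1t)^a(X-\xi_2t)^b$ with rational $c,\xi_1,\xi_2$. After a translation of $X$, the specialization becomes
$$cX^a(X+\gamma t_0)^b-1,\qquad\gamma=\xi_1-\xi_2\ne0.$$
Its leading and constant coefficients do not depend on $t_0$, and its denominators are bounded. By Gauss's lemma, the constant terms of its monic rational factors lie in a fixed finite subset of $\mathbb Q^*$.

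As $|t_0|\to\infty$, exactly $a$ roots have absolute value $\asymp|t_0|^{-b/a}$, and the other $b$ have absolute value $\asymp|t_0|$. For large $|t_0|$, a rational factor with $i$ small roots and $j$ large roots must therefore satisfy $ib=ja$. So $(i,j)$ is $(0,0)$ or $(a,b)$, and the specialization is irreducible. ∎

For Theorem 4 we use two effective results over number fields.

* **Bilu [Bi].** Let $t$ be a nonconstant function on a curve $Y$. Suppose that the functions in $\bar K(Y)^*$ with all zeros and poles among the poles of $t$ form, modulo constants, a group of rank at least $2$. Then the $K$-points with $t\in\mathcal O_S$ have effectively bounded height.
* **Baker, in the form of [Br].** If $F\in K[v]$ has at least three simple roots, then the $v\in\mathcal O_S$ for which $F(v)$ is a square in $K$ have effectively bounded height.

*Proof of Theorem 4.* It suffices to bound effectively the height of $t$ at the points with $S$-integral $t$ on each curve $Y$ of Lemma 5. The finitely many remaining $t_0$ can then be tested. For this bound we may enlarge $K$ and $S$.

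Let $h_1$ be a left factor that is minimal for $Y$. The poles of $t$ are the points above $s=0$. By Lemma 10 and (2), Bilu's theorem applies unless $h_1\sim x^a(x-1)^b$ or $h_1\sim x^{2a}(x^2-1)^b$. In these cases the hypothesis on $h$ forces $a=b=1$. After a linear change of $x$, two cases remain.

* If $h_1=cx(x-1)$, then $1+4t^{-n}/c$ is a square in $\bar K(Y)$, and $n\ge3$.
* If $h_1=cx^2(x^2-1)$, then $n\ge5$ by hypothesis. By Lemma 6 the set $I$ is a transversal, so
$$X^4-X^2-t^{-n}/c=(X^2+zX+y)(X^2-zX+y)$$
with $y,z\in\bar K(Y)$. Here $y^2=-t^{-n}/c$ and $z^2=1+2y$. If $n$ is even, $y$ is a constant multiple of $t^{-n/2}$. If $n$ is odd, then $\sqrt t\in\bar K(Y)$, and $y$ is a constant multiple of $(\sqrt t)^{-n}$.

In every case, after enlarging $K$, there is $v\in\{t,\sqrt t\}$ in $K(Y)$ such that $1+\gamma v^{-j}$ is a square in $K(Y)$, with $\gamma\in K^*$ and $j\ge3$. At a $K$-point with $t\in\mathcal O_S$, we then have $v\in\mathcal O_S$, and $v^j(v^j+\gamma)$ is a square in $K$. Baker's theorem bounds the height of $v$, and hence that of $t$. ∎
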